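\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,times}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\topic}[1]{\vspace{5pt}\noindent{\bf #1:}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\cnt}{\mathsf{count}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{The In-Place Burrows--Wheeler Transform over General Alphabets\\ Takes Nearly Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Burrows--Wheeler transform (BWT) permutes the letters of a string, so it can overwrite its own input. Crochemore, Grossi, K\"arkk\"ainen and Landau did this with $O(1)$ extra words in $O(n^2)$ time, using only comparisons between letters. They asked whether this model admits a lower bound above $n\log n$. We answer their question, and determine the complexity of the problem up to polylogarithmic factors for every amount of workspace. Our contributions are as follows.
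\begin{enumerate}
\item Constructing or inverting the BWT with $O(k)$ extra words requires $\Omega(n^2/(k\log^4 n))$ comparisons, even if the algorithm is randomized and may write freely on its input. Thus the quadratic in-place algorithm is nearly optimal.
\item With $O(k)$ extra words, the BWT can be constructed in $O((n^2/k)\log^2 k)$ time and inverted in $O((n^2/k)\log k)$ time, deterministically. On large alphabets, earlier trade-offs needed about $k^2$ words to construct it at this speed, and $\Omega(n)$ words to invert it.
\item For strings with $\sigma$ distinct letters, the randomized complexity of both tasks is $n^2/(k+n-\sigma)$ up to polylogarithmic factors. That is, each repeated letter is worth one word of workspace.
\end{enumerate}
\end{abstract}

\section{Introduction}

The Burrows--Wheeler transform~\cite{BW94} lists the letters of a string in the order of the suffixes that follow them. It underlies many compressors and compressed text indexes~\cite{FM05}. It is usually obtained from the suffix array, and suffix sorting needs almost no workspace. Franceschini and Muthukrishnan~\cite{FM07} sort the suffixes of a string over a general alphabet in $O(n\log n)$ time with $O(1)$ extra words. Li, Li and Huo~\cite{LLH16} gave another such algorithm, and reached linear time for integer alphabets. Their key idea is to keep the bucket counters and pointers of induced sorting in cells of the output array that hold no information yet.

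These algorithms still need the $n$ cells of the suffix array. The BWT has the same letters as the input, so one may hope to do without a second array. In 2013, Crochemore, Grossi, K\"arkk\"ainen and Landau~\cite{CGKL15} showed that this is possible, at the price of quadratic time. Their algorithm has since been extended to LCP arrays~\cite{LGT17}, the bijective BWT~\cite{KHHS20} and Lyndon arrays~\cite{LL25}, always in quadratic time. We ask how much of this cost can be removed by keeping the bookkeeping inside the array, and we give nearly matching upper and lower bounds.

\subsection{Problem Setting}

\topic{Problem} An array of $n$ cells holds a string $T[0\ldots n-1]$. To \emph{construct} the BWT is to replace $T$ by a string $B$ and report an integer $p$, where $\BWT(T)=(B,p)$ is defined in Section~\ref{sec:pre}. To \emph{invert} it is to replace $B$ by $T$, given $p$.

The alphabet is \emph{general}: letters can be compared and copied in constant time, and support no other operation. A word has $w=\Theta(\log n)$ bits, and standard operations on words take constant time. Every cell holds either a letter or a word. In particular, an algorithm may store counters in the input array. The \emph{workspace} is the number of cells used besides this array, and an algorithm with $O(1)$ workspace is \emph{in-place}. Throughout, $1\le k\le n$, the number of distinct letters of $T$ is $\sigma$, and $\log x$ stands for $\max\{1,\log_2x\}$.

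\subsection{Related Work and Our Contributions}

\subsubsection{The Lower Bound}

Crochemore et al.~\cite{CGKL15} left open whether their quadratic bound can be improved, and whether a lower bound better than $\Omega(n\log n)$ holds in the comparison model. Nearly quadratic lower bounds in small space are known for element distinctness on a \emph{read-only} array~\cite{BFMUW87,Yao94}. They are also known for printing the sorted order of an array that must afterwards be \emph{restored}~\cite{CMR18}. Our algorithms have neither restriction. We prove the following.

\begin{theorem}[Main Theorem]\label{thm:lower}
Consider an algorithm that constructs, or one that inverts, the BWT with $O(k)$ workspace, and errs with probability at most $1/3$ on every input. On some input with $n$ distinct letters, it makes $\Omega(n^2/(k\log^4n))$ comparisons in expectation.
\end{theorem}

So over general alphabets, the in-place BWT is harder than in-place suffix sorting by a factor of almost $n$. The theorem says nothing about integer alphabets, where the bits of a letter are accessible.

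\subsubsection{Upper Bounds for Arbitrary Strings}

Crochemore et al.\ also gave a time--space trade-off, which K\"oppl and I~\cite{KI26} recently accelerated; see Table~\ref{tab:results}. Both insert $\tau$ letters at a time and store about $\tau$ counters for each letter involved. If all letters are distinct, $k$ words only allow $\tau=O(\sqrt k)$ for construction, and the trade-off for inversion needs $\Omega(n)$ words. We remove the dependence on the alphabet.

\begin{theorem}\label{thm:upper}
With $O(k)$ workspace, the BWT can be constructed in $O((n^2/k)\log^2k)$ time and inverted in $O((n^2/k)\log k)$ time. Both algorithms are deterministic.
\end{theorem}

For $k=1$, this also lowers the time of in-place inversion in the comparison model from $O(n^{2+\epsilon})$~\cite{CGKL15,KHHS20} to $O(n^2)$.

\begin{table}[t]
\caption{Time and workspace for overwriting a string with its BWT, and back. Here $\sigma_\tau\le\min\{\sigma,\tau+1\}$ is the largest number of distinct letters in a batch. The bounds of~\cite{KI26} assume $O(n)$ workspace.}
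\label{tab:results}
\centering\vspace{1mm}
\begin{tabular}{llll}
\toprule
Task & Time & Workspace & Reference\\
\midrule
construct & $O(n^2)$ & $O(1)$ & \cite{CGKL15}\\
invert & $O(n^{2+\epsilon})$ & $O(1)$ & \cite{CGKL15}\\
construct & $O((n^2/\tau)\log\tau)$ & $O(\tau\sigma_\tau)$ & \cite{CGKL15}\\
construct & $O((n^2/\tau)\log\tau/\log\log\tau)$ & $O(\tau\sigma_\tau)$ & \cite{KI26}\\
invert & $O((n^2/\tau)\log\tau/\log\log\tau)$ & $O(\tau\sigma)$ & \cite{KI26}\\
\midrule
both & $\Omega(n^2/(k\log^4n))$ & $O(k)$ & Theorem~\ref{thm:lower}\\
construct & $O((n^2/k)\log^2k)$ & $O(k)$ & Theorem~\ref{thm:upper}\\
invert & $O((n^2/k)\log k)$ & $O(k)$ & Theorem~\ref{thm:upper}\\
both & $O(n^2\log^3n/(k+n-\sigma))$ expected & $O(k)$ & Theorem~\ref{thm:repeat}\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Strings with Repeated Letters}

The hard inputs of Theorem~\ref{thm:lower} leave no room for counters in the array. The next theorem measures how much room other inputs leave. Its algorithm does not need to know $\sigma$.

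\begin{theorem}\label{thm:repeat}
Let $D=n-\sigma$.
\begin{enumerate}
\item[(a)] If $w\ge5\lceil\log(n+1)\rceil$, there are Las Vegas algorithms that construct and invert the BWT with $O(k)$ workspace in $O(n^2\log^3n/(k+D))$ expected time.
\item[(b)] If $\sigma\ge n/2$, every algorithm as in Theorem~\ref{thm:lower} makes $\Omega(n^2/((k+D)\log^4n))$ expected comparisons on some input with $\sigma$ distinct letters.
\end{enumerate}
\end{theorem}

For $\sigma<n/2$, the time in (a) is $O(n\log^3n)$ even in place.

\subsection{Difficulties and Our Approach}

\subsubsection{Difficulties}

Time--space lower bounds rely on the fact that a small memory remembers little about the past. Here the input array is itself a large rewritable memory. Sorting in place shows that the order of its cells can record a great deal of progress. Moreover, nothing is printed before the end, so progress cannot be measured in outputs.

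For upper bounds, the difficulty is that the induced sorting steps form a chain: each step needs the row computed by the previous one. A table that could answer any such step needs a counter for every letter at every sample point. The bucket array of suffix sorting thus reappears, multiplied by the number of samples.

\subsubsection{Our Approach}

The interior counters of~\cite{LLH16} work because the array contains cells that carry no information. We use this idea in Theorem~\ref{thm:repeat}(a).

When the letters are distinct, we show that there is no such room. The BWT is injective, so the algorithm can never forget the initial order. Hence at every moment the array looks almost uniformly random, however it has been rearranged. This counting idea goes back to Chan, Munro and Raman~\cite{CMR18}. We measure progress by comparisons between letters that are adjacent in sorted order, as Borodin et al.~\cite{BFMUW87} do, and we induct over time windows of growing length, as Yao~\cite{Yao94} does. Yao's bound loses a factor $2^{O(\sqrt{\log n})}$. Our induction step (Lemma~\ref{lem:half}) loses only a factor $1+1/\log n$, which lets us double the window each time.

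When letters repeat, the room exists and we use it. Of two equal letters, one cell keeps the letter and the other holds pointers and a counter. As in~\cite{LLH16}, the resulting table lives inside the array and is dismantled at the end. Gaining space by overwriting repeats also appears in sparse suffix sorting~\cite{FIK15}.

To profit from each word gained, we need algorithms whose space does not depend on the alphabet. For construction, we enclose each row of the chain in an interval and halve all intervals at once. Counters are needed only where a letter is locally very frequent, and only four letters can be so at any sample point. For inversion, we decode $k$ pieces of the text simultaneously.

\topic{Organization} Section~\ref{sec:pre} gives definitions and two subroutines. Section~\ref{sec:lower} proves the lower bound. Sections~\ref{sec:construct} and~\ref{sec:invert} prove Theorem~\ref{thm:upper}, and Section~\ref{sec:repeat} proves Theorem~\ref{thm:repeat}. Section~\ref{sec:con} concludes.

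\section{Preliminaries}\label{sec:pre}

Let $X$ be a string of length $m$. Sort its $m+1$ suffixes, including the empty one, where a proper prefix of a string precedes that string. The $i$-th suffix, for $0\le i\le m$, is in \emph{row} $i$ and starts at position $\SA[i]$. Let $p$ be the row of $X$ itself. For $i\ne p$, put $L[i]=X[\SA[i]-1]$; row $p$ has no letter. The string $B$ lists the letters $L[i]$ in order, and $\BWT(X)=(B,p)$. This map is injective~\cite{BW94}. For example, $\BWT(\texttt{banana})=(\texttt{annbaa},4)$.

For a letter $c$ and $0\le x\le m$, define
\[
\cnt_B(c,x)=|\{i:B[i]<c\}|+|\{i<x:B[i]=c\}|.
\]
For $0\le x\le m+1$, define $f_c(x)=1+\cnt_B(c,x)$ if $x\le p$, and $f_c(x)=1+\cnt_B(c,x-1)$ otherwise. For $x\le y$, the difference $f_c(y)-f_c(x)$ is the number of rows in $[x,y)$ with letter $c$. In particular,
\begin{equation}\label{eq:lip}
0\le f_c(y)-f_c(x)\le y-x .
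\end{equation}
The function $f_c$ expresses one step of induced sorting, also known as a backward step.

\begin{lemma}[\cite{BW94,FM05}]\label{lem:induce}
If exactly $x$ suffixes of $X$ are smaller than a string $Y$, then exactly $f_c(x)$ are smaller than $cY$.
\end{lemma}
\begin{proof}
These are the empty suffix, the suffixes whose first letter is less than $c$, and the suffixes $cY'$ with $Y'$ in a row less than $x$.
\end{proof}

Our algorithms refer to letters by their addresses, and use the following two subroutines.

\begin{lemma}\label{lem:count}
Any $O(k)$ values $\cnt_B(c,x)$ can be computed together in $O((|B|+k)\log k)$ time with $O(k)$ workspace, without changing the array.
\end{lemma}
\begin{proof}
Sort the queried letters. They divide the alphabet into $O(k)$ classes: the letters themselves and the ranges around them. Keep one counter per class. Scan $B$, and classify each letter by binary search. On reaching position $x$, record the counter of $c$ for each query $(c,x)$. Finally, add the totals of the classes below $c$.
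\end{proof}

\begin{lemma}\label{lem:move}
Let a range of at most $n$ cells be cut into $O(k)$ segments. The segments can be put into any given order in $O(n)$ time with $O(k)$ workspace.
\end{lemma}
\begin{proof}
We generalize the block swap of Gries and Mills~\cite{GM81}. Keep the unfinished segments in two doubly linked lists, one in current order and one in target order. Let $F$ and $G$ be the first segments of these lists. If $F=G$, remove it from both. Otherwise write $F=F_1F_2$ and $G=G_1G_2$ with $|F_1|=|G_1|=\min\{|F|,|G|\}$, and swap $F_1$ with $G_1$. Now $G_1$ is finished. Replace $F$ and $G$ by the nonempty segments among $F_1,F_2,G_2$, updating both lists in constant time. One of $F_2$ and $G_2$ is empty, so the number of segments does not grow. Each step takes time proportional to the number of cells it finishes.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

\subsection{Framework}

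Let $n$ be large, and let the text $x$ be uniform in $[0,1]^n$. Its letters are almost surely distinct. The input is $x$ for construction and $\BWT(x)$ for inversion. The \emph{order type} of a vector is the relative order of its coordinates. Each order type is a simplex of volume $1/n!$.

Suppose that the algorithm makes at most $C$ expected comparisons on each such input, and let $M=\lceil 3C\rceil$. By Markov's inequality, it succeeds within $M$ comparisons with probability at least $1/3$. Let it draw its coins from a fresh tape after each comparison, and fix all tapes by averaging. We obtain a deterministic algorithm that succeeds within $M$ comparisons on a set $G$ of texts with $\vol(G)\ge1/3$. Its behavior after the $t$-th comparison depends only on $t$ and on the memory contents at that moment. The set $G$ is a union of order types. We may assume $M\le n^2$.

Two letters of $x$ are \emph{adjacent} if no letter of $x$ lies strictly between them. The proof has four steps.
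\begin{enumerate}
\item (Section~\ref{sec:adjacent}) Most adjacent pairs must be compared.
\item (Section~\ref{sec:noroom}) At every moment, the array is nearly uniformly random.
\item (Section~\ref{sec:half}) In a short run on a random array, halving a distance threshold roughly halves the number of close pairs compared.
\item (Section~\ref{sec:scales}) Applying this at all time scales bounds the number of adjacent pairs compared.
\end{enumerate}

\subsection{Most adjacent pairs are compared}\label{sec:adjacent}

\begin{lemma}\label{lem:adjacent}
Let $G'\subseteq G$ consist of the texts for which at least $n/4$ adjacent pairs are never compared. Then $\vol(G')\le(n+1)2^{-n/8}$.
\end{lemma}
\begin{proof}
An \emph{instance} is an order type of the initial array together with the given value $p$, which is a fixed dummy for construction. There are at most $(n+1)!$ instances. We include those that are not valid transforms. Group the instances by $p$ and by the outcomes of the first $M$ comparisons.

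A group contains at most one instance that comes from $G$. Indeed, the group determines the final cell of every input letter, and the reported value of $p$ if there is one. On a correct run, this matches the rows with the text positions, and so determines $\SA$. Since the letters are distinct, $\SA$ determines the order type of the text.

Now take an instance that comes from $G'$, and choose at least $n/8$ disjoint adjacent pairs that are never compared. Exchanging the two values within any subset of these pairs changes no comparison. So its group has at least $2^{n/8}$ instances. Hence $G'$ contains at most $(n+1)!\,2^{-n/8}$ order types.
\end{proof}

In particular, $G\setminus G'$ is nonempty, and so $M\ge n/2$.

\subsection{The array stays random}\label{sec:noroom}

Consider a text in $G$ whose run has at least $t$ comparisons. Look at the memory just after the $t$-th one, or at the start if $t=0$. Every letter is still in some cell, since it appears in the output. Call the leftmost cell containing a letter its \emph{primary} cell. Let $y_t\in[0,1]^n$ list the contents of the primary cells by address.

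Only $O(k)$ cells are not primary. The \emph{state} $q_t$ consists of the program counter, the addresses of these cells, and their contents. Here a content is described as a word, or as the address of the primary cell of which it is a copy. The pair $(q_t,y_t)$ determines the entire memory. The number of possible states is at most $2^S$, for some $S=\Theta(k\log n)$.

\begin{lemma}\label{lem:noroom}
Fix $t$ and a measurable set $E_q\subseteq[0,1]^n$ for each state $q$. The texts in $G$ whose run has at least $t$ comparisons and satisfies $y_t\in E_{q_t}$ have total volume at most $\sum_q\vol(E_q)$.
\end{lemma}
\begin{proof}
On each order type, $q_t$ is constant and $x\mapsto y_t$ is a fixed permutation of the coordinates. So this map preserves volume. Two different texts in $G$ cannot give the same pair $(q_t,y_t)$: their runs would end with the same output, while their correct outputs differ. Thus the order types with $q_t=q$ have disjoint images, and their parts that land in $E_q$ have total volume at most $\vol(E_q)$.
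\end{proof}

This is the step that fails for sorting in place, which is allowed to forget the initial order.

\subsection{Halving the distance}\label{sec:half}

A \emph{window} $I$ is a sequence of consecutive comparisons. A pair of letters $a<b$ is \emph{tight} in $I$ if it is compared in $I$, and no letter taking part in a comparison of $I$ lies strictly between $a$ and $b$. Let $N(I,\delta)$ be the number of distinct tight pairs with $b-a\le\delta$. If $I$ is the concatenation of $I_1$ and $I_2$, a pair that is tight in $I$ is tight in a part in which it is compared. Hence
\begin{equation}\label{eq:sub}
N(I,\delta)\le N(I_1,\delta)+N(I_2,\delta).
\end{equation}

\begin{lemma}\label{lem:half}
Let $0<\varepsilon\le1/2$, $\theta>0$ and $0<2t\delta\le\varepsilon$. Let a deterministic procedure adaptively compare coordinates of a uniform $y\in[0,1]^n$, and let $I$ consist of its first $t$ comparisons, or of all of them if there are fewer. Then
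\[
\Pr\Big[N(I,\delta/2)>\frac{1+\varepsilon}{2}\,N(I,\delta)+\theta\Big]\le e^{-2\varepsilon\theta}.
\]
\end{lemma}
\begin{proof}
Condition on the outcomes of the comparisons, which determine the set $V$ of coordinates involved. Condition also on the relative order of the coordinates in $V$. This order forces all the outcomes, so the condition says only that the coordinates in $V$ appear in this order. Their sorted values $v_1<\dots<v_m$ are therefore the order statistics of $m\le2t$ independent uniform variables. Put $g_i=v_{i+1}-v_i$ for $i<m$, and $g_m=1-v_m$. The vector $g$ is uniform on the simplex $\{g\ge0:\sum_ig_i\le1\}$. The tight pairs correspond to a fixed set $P$ of indices $i<m$.

Condition further on the set $J=\{i\in P:g_i\le\delta\}$, so that $N(I,\delta)=|J|$. We may assume $J\ne\emptyset$. Integrate out the coordinates outside $J$, of which those in $P$ must exceed $\delta$. This shows that the density of $(g_i)_{i\in J}$ on $[0,\delta]^J$ is proportional to
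\[
\Big(1-|P\setminus J|\,\delta-\sum_{i\in J}g_i\Big)^{m-|J|}.
\]
The base is at least $1-m\delta\ge1/2$ on the whole cube. So increasing one $g_i$ from $z\le\delta/2$ to $z+\delta/2$ divides the density by at most $(1+\delta)^m\le e^{\varepsilon}$. Given any values of the other coordinates in $J$, we therefore have $g_i\le\delta/2$ with probability at most
\[
\frac{e^\varepsilon}{1+e^\varepsilon}\le\frac12+\frac\varepsilon4 .
\]
It follows that $N(I,\delta/2)$ is stochastically dominated by a binomial variable with $|J|$ trials and success probability $1/2+\varepsilon/4$. By Hoeffding's inequality and $(a+b)^2\ge4ab$, the probability in the statement is at most
\[
\exp\big(-2(\varepsilon|J|/4+\theta)^2/|J|\big)\le e^{-2\varepsilon\theta}.\qedhere
\]
\end{proof}

\subsection{Combining the time scales}\label{sec:scales}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put
\[
\varepsilon=\frac1{\log n},\qquad h=\Big\lfloor\log\frac{\varepsilon n}{8}\Big\rfloor,\qquad \delta_j=\frac{\varepsilon}{2^{j+1}},\qquad \theta=\frac{S+3\log n}{\varepsilon}.
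\]
For $0\le j\le h$, cut the run into consecutive windows of $2^j$ comparisons, the last of which may be shorter. These are the windows of \emph{level} $j$. On a text in $G$, their number is at most $\lceil M/2^j\rceil\le2M/2^j$, since $2^h\le n/2\le M$. A window $I$ of level $j$ is \emph{bad} if
\[
N(I,\delta_{j+1})>\frac{1+\varepsilon}{2}\,N(I,\delta_j)+\theta .
\]

Fix a level $j$ and the time $t$ at which a window starts. For each state $q$, resuming the algorithm at time $t$ from memory $(q,y)$ is a deterministic procedure that compares coordinates of $y$. Let $E_q$ be the set of vectors $y$ for which its next $2^j$ comparisons form a bad window. Lemma~\ref{lem:half} gives $\vol(E_q)\le e^{-2\varepsilon\theta}$. By Lemma~\ref{lem:noroom}, the texts in $G$ for which this window is bad have volume at most $2^Se^{-2\varepsilon\theta}\le n^{-6}$. There are at most $4M\le4n^2$ choices of $(j,t)$. Together with Lemma~\ref{lem:adjacent}, this shows that some text in $G\setminus G'$ has no bad window. Fix such a text.

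Let $Z_j$ be the sum of $N(I,\delta_j)$ over the windows of level $j$. Clearly $Z_0\le M$. By~\eqref{eq:sub} and the absence of bad windows,
\[
Z_{j+1}\le\frac{1+\varepsilon}{2}\,Z_j+\frac{2M\theta}{2^j},
\qquad\text{that is,}\qquad
2^{j+1}Z_{j+1}\le(1+\varepsilon)\,2^jZ_j+4M\theta .
\]
Since $h\le1/\varepsilon$, we have $(1+\varepsilon)^h\le e$, and so
\begin{equation}\label{eq:top}
2^hZ_h\le eM(1+4\theta h).
\end{equation}

On the other hand, $\delta_h\ge4/n$. The distances between the $n-1$ adjacent pairs sum to at most $1$, so at most $n/4$ of them exceed $\delta_h$. Fewer than $n/4$ adjacent pairs are never compared. Each remaining adjacent pair is tight in a window of level $h$ in which it is compared. Thus $Z_h\ge n/2-1$. Also $2^h>\varepsilon n/16$, so~\eqref{eq:top} yields
\[
M=\Omega\Big(\frac{\varepsilon n^2}{\theta h}\Big)=\Omega\Big(\frac{n^2}{S\log^3n}\Big)=\Omega\Big(\frac{n^2}{k\log^4n}\Big).\qedhere
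\]
\end{proof}

\section{Construction for Arbitrary Strings}\label{sec:construct}

\subsection{Framework}

We process $T$ from right to left in batches of at most $k$ letters, as in~\cite{FGM12,CGKL15}. Before a batch, a suffix $X$ of length $m$ has been replaced by $B$, where $\BWT(X)=(B,p)$. Initially $X$ is empty and $p=0$. Let $c_1,\dots,c_b$ be the $b\le k$ letters before $X$, read from right to left. Put $X_0=X$ and $X_i=c_iX_{i-1}$. Let $r_i$ be the number of suffixes of $X$ that are smaller than $X_i$. By Lemma~\ref{lem:induce},
\[
r_0=p,\qquad r_i=f_{c_i}(r_{i-1}).
\]
A batch has two steps.
\begin{enumerate}
\item (Section~\ref{sec:ranks}) Compute $r_1,\dots,r_b$.
\item (Section~\ref{sec:merge}) Sort $X_0,\dots,X_b$ and merge the new letters into $B$.
\end{enumerate}
The first step is the new part; the second follows the usual blockwise method~\cite{FGM12}.

\topic{Example} Let $T=\texttt{banana}$ and $X=\texttt{ana}$, so $B=\texttt{ana}$ and $p=2$. Then $(c_1,c_2,c_3)=(\texttt n,\texttt a,\texttt b)$, and $r_1=f_{\texttt n}(2)=4$, $r_2=f_{\texttt a}(4)=3$, $r_3=f_{\texttt b}(3)=3$.

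\subsection{Compute the rows of the new suffixes}\label{sec:ranks}

Let $g=\lceil(m+1)/k\rceil$. The multiples of $g$ in $[0,m+1]$ are the \emph{sample points}, and there are at most $k+1$ of them. We maintain integer intervals $[u_i,v_i]\subseteq[0,m+1]$ with $r_i\in[u_i,v_i]$ and $v_i-u_i\le\lambda$. Always $u_0=v_0=p$. At first, all other intervals are $[0,m+1]$, and $\lambda=2^{\lceil\log k\rceil}g$.

\begin{lemma}\label{lem:shrink}
If $\lambda\ge2g$, intervals for the bound $\lambda/2$ can be computed in $O((m+k)\log k)$ time with $O(k)$ workspace.
\end{lemma}
\begin{proof}
Compute $f_{c_i}(u_{i-1})$ and $f_{c_i}(v_{i-1})$ for all $i$ by Lemma~\ref{lem:count}. Call $i$ \emph{light} if these values differ by at most $\lambda/2$, and \emph{heavy} otherwise. For a heavy $i$, the letter $c_i$ occurs in more than $\lambda/2$ of the rows $[u_{i-1},v_{i-1})$. Such an $i$ \emph{requests} the pair $(c_i,\gamma)$ for every sample point $\gamma$ with $u_{i-1}-g<\gamma\le v_{i-1}$.

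If $i$ requests $(c_i,\gamma)$, then $[u_{i-1},v_{i-1})\subseteq[\gamma-\lambda,\gamma+g+\lambda)$. The latter range depends only on $\gamma$ and has at most $5\lambda/2$ rows. So at most four distinct letters are requested with any $\gamma$, and there are $O(k)$ distinct requested pairs. To list them in $O(k\log k)$ time, sort the heavy indices by $(c_i,u_{i-1})$ and merge the overlapping ranges of each letter. Compute $f_c(\gamma)$ for all these pairs by Lemma~\ref{lem:count}. For heavy $i$, we can now evaluate $f_{c_i}$ at any $x\in[u_{i-1},v_{i-1}]$ in $O(\log k+g)$ time: look up its value at $g\lfloor x/g\rfloor$ and scan the remaining rows.

Now compute new intervals $[u_i',v_i']$ for $i=1,\dots,b$ in this order, starting with $u_0'=v_0'=p$:
\[
[u_i',v_i']=[u_i,v_i]\cap
\begin{cases}
[f_{c_i}(u_{i-1}),\,f_{c_i}(v_{i-1})]&\text{if $i$ is light,}\\
[f_{c_i}(u'_{i-1}),\,f_{c_i}(v'_{i-1})]&\text{if $i$ is heavy.}
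\end{cases}
\]
Each new interval lies inside the old one, so the evaluations for heavy indices are supported. By monotonicity of $f_{c_i}$, the new interval contains $r_i$. Its length is at most $\lambda/2$, by definition if $i$ is light, and by induction and~\eqref{eq:lip} if $i$ is heavy. This pass takes $O(k(\log k+g))$ time, and $kg=O(m+k)$.
\end{proof}

After $\lceil\log k\rceil$ applications we have $\lambda=g$. Compute all values $f_{c_i}(u_{i-1})$ once more. Then, for $i=1,\dots,b$, obtain $r_i$ by adding the number of rows in $[u_{i-1},r_{i-1})$ with letter $c_i$. Each of these scans visits at most $g$ rows. The whole step takes $O((m+k)\log^2k)$ time.

\subsection{Merge the new letters}\label{sec:merge}

Define keys $\kappa_i=(2r_i,c_i)$ for $i\ge1$, and let $\kappa_0$ have first component $2p+1$. Compare keys lexicographically.

\begin{lemma}\label{lem:keys}
The strings $X_i$ are ordered like the suffixes $\kappa_i\kappa_{i-1}\cdots\kappa_0$ of the string $\kappa_b\cdots\kappa_0$.
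\end{lemma}
\begin{proof}
We first check that $\kappa_i<\kappa_j$ implies $X_i<X_j$. For $i,j\ge1$, either $r_i<r_j$ and a suffix of $X$ lies between the two strings, or $c_i<c_j$. The comparisons with $\kappa_0$ are correct because, for $i\ge1$, we have $X_i<X_0$ exactly when $r_i\le p$. If $\kappa_i=\kappa_j$ with $i\ne j$, then $i,j\ge1$ and $c_i=c_j$. Both comparisons then reduce to that of $i-1$ and $j-1$, and the claim follows by induction.
\end{proof}

The suffixes of a string of length $b+1$ over a general alphabet can be sorted in $O(b\log b)$ time and $O(b)$ words~\cite{FM07,LLH16}. So we know the order of $X_0,\dots,X_b$. In the transform of $X_b$, the old row $p$ receives the letter $c_1$. For $1\le i\le b$, the row of $X_i$ is inserted after the first $r_i$ old rows, with ties resolved by the order just found. It receives the letter $c_{i+1}$ if $i<b$. The new value of $p$ is $r_b+|\{1\le i<b:X_i<X_b\}|$.

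The $b$ new letters cut $B$ into at most $b+1$ segments, so one call of Lemma~\ref{lem:move} performs the merge. There are $\lceil n/k\rceil$ batches, each taking $O(n\log^2k)$ time. This proves the first half of Theorem~\ref{thm:upper}.

\section{Inversion for Arbitrary Strings}\label{sec:invert}

\subsection{Framework}

For each row $i\ne p$ of $T$, draw an \emph{edge} labelled $L[i]$ from $i$ to $f_{L[i]}(i)$. By Lemma~\ref{lem:induce}, it leads from a suffix to the suffix that is one letter longer. Add an unlabelled edge from $p$ to $0$. The edges form a single cycle. Reading it backwards from row $p$ spells $T$. By the definition of $f_c$:
\begin{quote}
$(\ast)$\quad Ordering the labelled edges by (label, source) is the same as ordering them by target.
\end{quote}
This remains true for every subset of the labelled edges.

We \emph{decode} the edges in rounds. At first only the unlabelled edge is decoded. A \emph{piece} is a maximal path of decoded edges. Advancing many walks with one scan is known for collections of strings~\cite{BCR13}. Here the walks start at arbitrary rows and are joined when they meet.

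A row is \emph{live} unless it is an interior row of a piece. We number the live rows consecutively in their original order. As long as some edge is undecoded, we maintain the following.
\begin{enumerate}
\item There are at most $k$ pieces.
\item The array begins with the string $B'$ of labels of undecoded edges, ordered by source. The rest has one segment per piece, holding its labels in reverse path order.
\item For each piece, the workspace holds its segment and the numbers of its first and last rows. It also holds the offset of the unlabelled edge within its piece.
\end{enumerate}
Initially $B'=B$, and the only piece goes from row $p$ to row $0$ and has an empty segment.

\subsection{Decode $k$ edges in one round}

The sources of the undecoded edges are the live rows that are not the first row of a piece. Their targets are the live rows that are not the last row of a piece. Counting from zero, the edge stored in $B'[i]$ leaves the $i$-th source. By $(\ast)$, it enters the target with index $\cnt_{B'}(B'[i],i)$. With the first and last rows in sorted lists, we can convert between these indices and row numbers in $O(\log k)$ time.

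\begin{lemma}\label{lem:round}
In $O(n\log k)$ time and $O(k)$ workspace, we can decode $\min\{k,|B'|\}$ edges and restore the invariants.
\end{lemma}
\begin{proof}
Select the edge leaving the last row of each piece. These edges are distinct and undecoded. Select arbitrary further undecoded edges until there are $\min\{k,|B'|\}$. Find their targets by Lemma~\ref{lem:count}.

Call the old pieces and the selected edges \emph{items}. There are at most $2k$ items. By sorting their end rows, link each item to the item that starts where it ends, if there is one. If some edge remains undecoded, the resulting chains are the new pieces. Every old piece is followed by a selected edge, so every chain contains a selected edge. Thus there are at most $k$ new pieces.

The rows at which items are linked cease to be live. From their sorted list, renumber the ends of the new pieces. The selected letters, the stretches of $B'$ between them, and the old pieces form $O(k)$ segments. Lemma~\ref{lem:move} arranges them as the second invariant requires. The offset of the unlabelled edge is updated from the lengths of the items.

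If no edge remains undecoded, the items form a single cycle. We then cut it at the unlabelled edge and arrange the segments in reverse path order, which gives $T$.
\end{proof}

There are $\lceil n/k\rceil$ rounds. This completes the proof of Theorem~\ref{thm:upper}.

\section{Strings with Repeated Letters}\label{sec:repeat}

\subsection{Framework}

The algorithms of Sections~\ref{sec:construct} and~\ref{sec:invert} keep only integers in their workspace. They access the array only by comparing two letters, and by one call of Lemma~\ref{lem:move} per batch or round. We can therefore run them on any representation that supports these two operations. For Theorem~\ref{thm:repeat}(a), we proceed as follows.
\begin{enumerate}
\item (Section~\ref{sec:pairs}) Find disjoint pairs of equal letters, and move them to a table inside the array. Each pair frees space, which speeds up the search for more pairs.
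\item (Section~\ref{sec:table}) Run the algorithm of Theorem~\ref{thm:upper} with the space gained.
\item (Section~\ref{sec:table}) Dismantle the table in stages, each using the part that still stands.
\end{enumerate}

\subsection{The interior table}\label{sec:table}

We represent a \emph{logical} array of $n$ letters, in which $j$ disjoint pairs of equal letters are \emph{packed}. The other letters are \emph{ordinary}. They occupy cells $2j,\dots,n-1$ in logical order.

For $0\le t<j$, cell $2t$ holds the letter of pair $t$. Cell $2t+1$ holds a word with five fields of $\lceil\log(n+1)\rceil$ bits. Four fields of each such word are used to store a list of $2j$ \emph{records}. There is one record (logical position, pair number) for each packed letter, and the list is sorted by position. The fifth fields serve as workspace. The layout tells us which cells hold words, so no marker is needed.

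\topic{Example} Packing the two letters \texttt n of \texttt{banana} gives the six cells
\[
\texttt n\qquad\big[(2,0),\ (4,0),\ \text{free}\big]\qquad\texttt b\qquad\texttt a\qquad\texttt a\qquad\texttt a .
\]

Define the \emph{capacity} $K=\lceil\alpha(k+j)\rceil$, for a small constant $\alpha>0$. Each procedure below, and each algorithm of Theorem~\ref{thm:upper} with parameter $K$, needs at most $cK$ fields of workspace, for a constant $c$. With $\alpha\le1/(c+1)$, we have $cK\le(j-K)+O(k)$. So these fields fit in the given $O(k)$ cells and the fifth fields, even if $K$ table entries are unavailable.

\begin{lemma}\label{lem:table}
The letter at a logical position can be located in $O(\log n)$ time. Each of the following takes $O(n\log n)$ time:
\begin{enumerate}
\item[(i)] rearranging $O(K)$ segments of the logical array;
\item[(ii)] packing at most $K$ given disjoint pairs of equal ordinary letters;
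\item[(iii)] unpacking the last $\min\{K,j\}$ pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
To locate position $x$, search for it among the records. If it is absent and $s$ records precede it, the letter is in cell $2j+x-s$. Conversely, one scan of the records converts a sorted list of ordinary cells to logical positions.

(i) The ordinary letters of a logical segment occupy consecutive cells. Rearrange these ranges by Lemma~\ref{lem:move}. Add to the position in each record the displacement of its segment. Then sort the records by heapsort, which needs $O(1)$ words.

(ii) Note the logical positions of the given letters. Move these letters, pair by pair, to the cells following the table by Lemma~\ref{lem:move}. Overwrite the second cell of each pair with its two records, and sort all records.

(iii) Sort the records by pair number, so that the entries being removed contain their own records. Copy these records to the workspace. In each of these entries, overwrite the word with a copy of the letter. Sort the remaining records by position. They now tell us where the released letters belong among the ordinary ones, and Lemma~\ref{lem:move} moves them there.
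\end{proof}

By Lemma~\ref{lem:table} and Theorem~\ref{thm:upper}, the logical array can be transformed or inverted in $O((n^2/K)\log^3n)$ time. Each application of (iii) reduces $j$ by a constant fraction. So the table can then be dismantled in $O(n\log^2n)$ time, which leaves the logical array in the $n$ cells.

\subsection{Find the pairs}\label{sec:pairs}

Start with $j=0$. A \emph{pairing step} does nothing if there are no ordinary letters, and otherwise works as follows. Divide the ordinary cells into blocks of $K$ consecutive cells, the last possibly shorter, and pick a block uniformly at random. Sort its addresses by letter. Pair equal letters within the block, leaving at most one unpaired letter of each value. Scan the ordinary cells outside the block, and use binary search to find a partner for each unpaired letter that has one. Pack all pairs found. There are at most $K$ of them, and the step takes $O(n\log n)$ time.

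\begin{lemma}\label{lem:drift}
If $D>0$, the expected number of pairing steps until $j\ge D/4$ is $O((n/D)\log n)$.
\end{lemma}
\begin{proof}
Suppose $j<D/4$. The $n-2j$ ordinary letters take at most $\sigma$ values. So at least $D-2j>D/2$ of them equal another ordinary letter. There are at most $2n/K$ blocks, so the chosen block contains at least $DK/(4n)$ such letters in expectation. A repeated value that occurs $s$ times in the block yields at least $s/3$ pairs. Hence the number $\Delta$ of new pairs satisfies $\mathbb E[\Delta]\ge DK/(12n)$.

Since $\Delta\le K\le k+j$, the quantity $\ln(k+j)$ grows by at least $\Delta/(2(k+j))$. In expectation this is at least $\alpha D/(24n)$. The quantity always lies in $[0,\ln 2n]$. Summing the expected increments over the steps taken while $j<D/4$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repeat}]
(a) Perform pairing steps, and stop after step $s$ as soon as $sK\ge n\log^2n$ for the current capacity $K$. Then transform or invert the logical array, and dismantle the table. The result is always correct.

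Since $K\ge\alpha k$, we have $s=O((n/k)\log^2n)$. Once $j\ge D/4$, we have $K\ge\alpha D/4$. So for $D>0$, Lemma~\ref{lem:drift} also gives $\mathbb E[s]=O((n/D)\log^2n)$. Together, $\mathbb E[s]=O(n\log^2n/(k+D))$. The pairing steps take $O(sn\log n)$ time. By the stopping rule, the transformation takes $O((n^2/K)\log^3n)=O(sn\log n)$ time as well. The $O(n\log^2n)$ time for dismantling is within the claimed bound, because $k+D\le2n$.

(b) Let $x$ have $\sigma-1$ distinct letters, with $\BWT(x)=(B,p)$. Let $z$ be a new letter smaller than all of them, and put $d=D+1$. The string $xz^d$ has length $n$ and $\sigma$ distinct letters. Its smallest suffixes are $z^0,z^1,\dots,z^d$, in this order, and the others are ordered like the nonempty suffixes of $x$. Hence
\[
\BWT(xz^d)=(z^dB,\ p+d).
\]
An algorithm for these strings thus yields one for $x$ with $O(k+d)$ workspace and no more comparisons. It keeps the $d$ additional cells in its workspace and represents $z$ by a reserved word. Theorem~\ref{thm:lower}, applied with length $\sigma-1=\Theta(n)$, gives the bound.
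\end{proof}

\section{Conclusion}\label{sec:con}

Over general alphabets, overwriting a string with its BWT, or back, takes $n^2/k$ time with $k$ words of workspace, up to polylogarithmic factors. This answers the question of Crochemore et al.~\cite{CGKL15}. Storing the bookkeeping inside the array replaces $k$ by $k+n-\sigma$, and no comparison-based method does substantially better in terms of these parameters.

Two questions remain. Our bounds for in-place algorithms differ by a factor $\log^4n$, and we do not know the exact complexity. Also, Theorem~\ref{thm:repeat}(a) uses randomness to find equal letters, and we have not determined the deterministic complexity as a function of $\sigma$.

\end{document}
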